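\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\ovar}{\overline{\mathrm{var}}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}

\title[Face vectors of products of spheres and projective spaces]
{Face vectors of simplicial cell decompositions of products of spheres and real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai proved that the $h''$-vectors of simplicial cell decompositions of a product of two spheres are exactly the $h$-vectors of simplicial cell spheres. We find all products of spheres and real projective spaces for which this characterization holds. The new cases are the manifolds $\RP^a\times S^b$ for which $b$ or $b+1$ is divisible by the Radon--Hurwitz period of $\RP^a$, and the characterization fails whenever there are three or more factors. We solve the same problem for the quotients of $S^a\times S^b$ by free linear involutions. We also show that, for $b,c\geq 2$, the set of $h''$-vectors of $S^1\times S^b\times S^c$ has more than one minimal element.
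\end{abstract}

\maketitle

\section{Introduction}

A basic question about a class of cell complexes is which face numbers occur in it. For simplicial posets this question has been answered for spheres, and for a few other manifolds where the answer turned out to be the same as for spheres. In this paper we determine how far this coincidence goes among products of spheres and real projective spaces.

A finite poset $P$ with a least element is \textit{simplicial} if all its lower intervals are boolean. It is then the face poset of a regular CW-complex whose cells are simplices \cite{Bj}, and we identify $P$ with this complex. If the complex is homeomorphic to $M$, we call $P$ a \textit{simplicial cell decomposition}, or just a \textit{decomposition}, of $M$. Throughout, $M$ is a closed connected manifold of dimension $n$ and $d=n+1$. Homeomorphisms are not required to be piecewise linear.

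Let $f_i$ be the number of faces of $P$ with $i$ vertices, where $f_0=1$, and let $\beta_j=\dim H^j(M;\FF_2)$. The \textit{$h$-vector} of $P$ is given by $\sum_i h_it^i=\sum_i f_it^i(1-t)^{d-i}$. Novik's \textit{$h''$-vector} \cite{No} is given by $h''_0=h''_d=1$ and
$$h''_k=h_k-\binom dk\sum_{j=1}^{k-1}(-1)^{k-1-j}\beta_j\qquad(1\leq k\leq n).$$
For a fixed $M$, it carries the same information as the face numbers. We write $\hh(M)$ for the set of $h''$-vectors of all decompositions of $M$. For spheres this set was found by Stanley \cite{St} and Masuda \cite{Ma}.

\begin{theorem}[Stanley, Masuda]\label{SM}
The set $\hh(S^n)$ consists of the vectors $(h_0,\dots,h_d)$ of non-negative integers such that $h_0=1$, $h_i=h_{d-i}$ for all $i$, and $h_0+\dots+h_d$ is even whenever some entry is zero.
\end{theorem}

One always has $\hh(M)\subset\hh(S^n)$. Murai \cite[Theorems 1.2 and 7.1]{Mu} proved equality in two cases, the second of which completes earlier work of Masuda.

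\begin{theorem}[Murai]\label{Murai}
If $M$ is a product of two spheres or a real projective space, then $\hh(M)=\hh(S^n)$.
\end{theorem}

He asked for which manifolds this equality holds, and for which manifolds $\hh(M)$ has only one minimal element \cite[Problem 3.4]{Mu}. Our main result answers the first question for all products of the manifolds in Theorem \ref{Murai}. Let $\phi(a)$ be the number of integers $s$ with $0<s\leq a$ and $s\equiv 0,1,2,4$ mod $8$.

\begin{theorem}\label{main}
Let $M$ be a product of $k\geq 2$ factors, each of which is a sphere of dimension at least $1$ or a real projective space of dimension at least $2$. Then $\hh(M)=\hh(S^n)$ if and only if $k=2$ and one of the following holds:
\begin{itemize}
\item[(a)] both factors are spheres;
\item[(b)] $M=\RP^a\times S^b$, and $2^{\phi(a)}$ divides $b$ or $b+1$.
\end{itemize}
\end{theorem}

Thus Theorem \ref{SM} characterizes the face vectors of $\RP^2\times S^3$, $\RP^3\times S^3$ and $\RP^7\times S^8$, but not those of $\RP^2\times S^5$ or of any product of three spheres.

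Case (b) is part of a more general statement. Let $L$ denote the tautological line bundle over a real projective space. For $a,b\geq1$ and $p,q\geq0$ with $p+q=b+1$, let $M^a_{p,q}$ be the sphere bundle of $pL\oplus\RR^q$ over $\RP^a$. These manifolds are the quotients of $S^a\times S^b$ by free involutions that are linear on each factor, and $M^a_{0,b+1}=\RP^a\times S^b$.

\begin{theorem}\label{bundle}
We have $\hh(M^a_{p,q})=\hh(S^{a+b})$ if and only if $q\equiv 0$ or $1$ modulo $2^{\phi(a)}$.
\end{theorem}

For three spheres one might still hope that $\hh(M)$ is described by a single smallest vector. This is false as well. We know of no earlier example of a manifold for which the minimal element is not unique.

\begin{theorem}\label{nonunique}
If $b,c\geq2$, then no element of $\hh(S^1\times S^b\times S^c)$ is coordinatewise less than or equal to all the others. In particular, this set has at least two minimal elements.
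\end{theorem}

We do not determine $\hh(M)$ in the cases where it differs from $\hh(S^n)$.

Small decompositions of several $4$-dimensional products have been studied in crystallization theory; see \cite{AB,BC}. Avvakumov and Karasev \cite{AK} used the cochain formula for cup products to bound the number of facets from below. We use the same formula in a different way: we show that if $\hh(M)=\hh(S^n)$, then a certain local algebra built from $H^*(M)$ is a degeneration of a product of fields.

The paper has the following plan. Section 2 contains this necessary condition. The two directions of Theorem \ref{bundle} are proved in sections 3 and 4. In section 5 we treat the remaining products and finish the proof of Theorem \ref{main}. Theorem \ref{nonunique} is proved in section 6.

\section{Perfect decompositions and cup products}

Put $F(M)=\sum_{j=0}^n\beta_j\binom nj$. The definition of the $h''$-vector gives
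\begin{equation}\label{facets}
f_d(P)=F(M)+h''_1(P)+\dots+h''_n(P).
\end{equation}
We call $P$ \textit{perfect} if $h''(P)=(1,0,\dots,0,1)$. The following is \cite[Theorem 2.4 and Corollary 3.2]{Mu}; it rests on results of Novik \cite{No} and Novik--Swartz \cite{NS}.

\begin{lemma}[Murai]\label{reduce}
We have $\hh(M)\subset\hh(S^n)$, with equality if and only if $M$ has a perfect decomposition.
\end{lemma}

By \eqref{facets}, $P$ is perfect if and only if it has $F(M)$ facets. Since $h''_1=f_1-d$, a perfect decomposition has exactly $d$ vertices.

In the rest of this section, $P$ is any decomposition of $M$ with $d$ vertices, named $0,1,\dots,n$, and $K$ is a field over which $M$ is oriented. For $S\subset\{0,\dots,n\}$, every facet has a unique face with vertex set $S$, which we call its face of \textit{type} $S$. Let $V$ be the algebra of all $K$-valued functions on the set of facets, and let $V_S$ be the subalgebra of functions that depend only on the face of type $S$. Write the fundamental cycle as $\sum_\sigma\varepsilon_\sigma\sigma$, where each facet is oriented by the order of its vertices, and put $\int g=\sum_\sigma\varepsilon_\sigma g(\sigma)$ for $g\in V$. The cycle condition implies
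\begin{equation}\label{vanish}
\textstyle\int g=0\quad\mbox{if $g\in V_S$ and $S\neq\{0,\dots,n\}$.}
\end{equation}

An alternating $j$-cochain $c$ and distinct vertices $s_0,\dots,s_j$ define a function $c(s_0,\dots,s_j)\in V$, whose value on a facet is the value of $c$ on its face with these vertices. For $T=\{t_1<\dots<t_j\}\subset[n]=\{1,\dots,n\}$ we put $c_T=c(0,t_1,\dots,t_j)$.

Let $U=K^n$ have basis $u_1,\dots,u_n$, and let $u_T=u_{t_1}\wedge\dots\wedge u_{t_j}$. Define
$$B=\bigoplus_{j=0}^nB_j,\qquad B_j=H^j(M;K)\otimes\Lambda^jU,$$
with the product $(x\otimes\xi)(y\otimes\eta)=xy\otimes(\xi\wedge\eta)$. This is a commutative graded algebra, and $\dim B=F(M)$ in characteristic $2$. The orientation and $u_{[n]}$ identify $B_n$ with $K$. We write $\langle\omega\rangle\in K$ for the component of $\omega\in B$ in $B_n$. By Poincar\'e duality, $\langle\omega\omega'\rangle$ is a non-degenerate pairing between $B_j$ and $B_{n-j}$.

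\begin{lemma}\label{integral}
Let $c^1,\dots,c^r$ be cocycles, and let $T_i\subset[n]$ satisfy $|T_i|=\deg c^i$ and $\sum_i|T_i|\leq n$. Then
$$\int c^1_{T_1}\cdots c^r_{T_r}=\Big\langle\prod_{i=1}^r[c^i]\otimes u_{T_i}\Big\rangle.$$
\end{lemma}

\begin{proof}
Cocycles of degree $0$ are constant, so we may assume that each $T_i$ is non-empty. If the $T_i$ do not cover $[n]$, both sides vanish by \eqref{vanish}. Otherwise they partition $[n]$. Reorder the vertices as $0,T_1,\dots,T_r$. This multiplies every $\varepsilon_\sigma$ by the sign $\langle u_{T_1}\wedge\dots\wedge u_{T_r}\rangle$. Let $t_i$ be the last element of $T_i$. The Alexander--Whitney formula for the new order shows that the right-hand side equals
$$\int c^1(0,T_1)\,c^2(t_1,T_2)\cdots c^r(t_{r-1},T_r).$$
As $c^i$ is a cocycle, $c^i(t_{i-1},T_i)-c^i(0,T_i)$ is a signed sum of the functions $c^i(0,t_{i-1},T_i\setminus\{s\})$ with $s\in T_i$. Replace $t_{i-1}$ by $0$ in the $i$th factor for $i=r,r-1,\dots,2$, in this order. At each step no other factor involves a vertex of $T_i$, so the integral is unchanged by \eqref{vanish}.
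\end{proof}

Choose cocycles representing a basis of $H^*(M;K)$, and use them to define a linear map $\Phi:B\to V$ by $\Phi([c]\otimes u_T)=c_T$ and $\Phi(1)=1$. By Lemma \ref{integral},
\begin{equation}\label{Phi}
\int\Phi(\omega_1)\cdots\Phi(\omega_r)=\langle\omega_1\cdots\omega_r\rangle
\quad\mbox{if }\sum_i\deg\omega_i\leq n.
\end{equation}

\begin{proposition}\label{degenerate}
The map $\Phi$ is injective. If $K$ has characteristic $2$ and $P$ is perfect, then $\Phi$ is bijective, and for $\omega\in B_i$ and $\omega'\in B_j$ we have
$$\Phi(\omega)\Phi(\omega')-\Phi(\omega\omega')\in\Phi(B_0\oplus\dots\oplus B_{i+j-1}).$$
\end{proposition}

\begin{proof}
Let $\zeta\in B$ be non-zero with top component in $B_l$. By duality and \eqref{Phi}, there is $\omega''\in B_{n-l}$ with $\int\Phi(\zeta)\Phi(\omega'')\neq0$. Hence $\Phi$ is injective. If $P$ is perfect, then $\dim V=\dim B$, so we can write $\Phi(\omega)\Phi(\omega')-\Phi(\omega\omega')=\Phi(\zeta)$. If $\zeta\neq0$ and $l\geq i+j$, then \eqref{Phi} gives $\int\Phi(\zeta)\Phi(\omega'')=\langle\omega\omega'\omega''\rangle-\langle\omega\omega'\omega''\rangle=0$, a contradiction.
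\end{proof}

\section{Construction of decompositions of sphere bundles}

In this section we prove the sufficiency in Theorem \ref{bundle}. Fix $a,b\geq1$ and let $n=a+b$. We identify the boundary of the cross polytope in $\RR^d$ with $S^n$ by radial projection. Its facets correspond to the sign vectors in $\{+,-\}^d$.

Let $N\subset S^n$ be the union of the $2\sum_{j\leq a}\binom nj$ facets having at most $a$ sign changes. This complex was introduced by Klee and Novik \cite{KN}, and its image in $\RP^n$ was studied by Machacek \cite{Mac}. We need its equivariant homeomorphism type. We find it by a flow of the kind used by Galashin, Karp and Lam \cite{GKL}.

For $0\neq v\in\RR^d$, let $\var(v)$ and $\ovar(v)$ be the least and the greatest number of sign changes that can be obtained by assigning signs to the zero entries of $v$. Then $N=\{\var\leq a\}$, and its interior is $\{\ovar\leq a\}$. Let $J$ be the adjacency matrix of the path with $d$ vertices. For $t>0$ all minors of $e^{tJ}$ are positive, and we have the following classical facts \cite{GK}.
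\begin{itemize}
\item[(GK1)] $\ovar(e^{tJ}v)\leq\var(v)$ for $t>0$ and $v\neq0$.
\item[(GK2)] The eigenvalues of $J$ are simple. Let $E_+$ be spanned by the eigenvectors for the $a+1$ largest ones, and let $E_-=E_+^\perp$. Then $\ovar\leq a$ on $E_+\setminus\{0\}$, and $\var>a$ on $E_-\setminus\{0\}$.
\end{itemize}

\begin{lemma}\label{tube}
There is a homeomorphism from $N$ to $S^a\times D^b$ that turns the antipodal map into $(x,y)\mapsto(-x,-y)$.
\end{lemma}

\begin{proof}
Write $v=v_++v_-$ with $v_\pm\in E_\pm$. The flow on $S^n$ induced by $e^{tJ}$ commutes with the antipodal map. Along each orbit in $S^n\setminus(E_+\cup E_-)$, the ratio $|v_-|/|v_+|$ decreases strictly from $\infty$ to $0$. So the flow identifies this open set with $\Sigma\times\RR$, where $\Sigma=\{|v_-|=|v_+|\}$.

By (GK2), $N$ is a closed neighborhood of $S^n\cap E_+$ that misses $E_-$. By (GK1), the flow moves $N$ into its own interior. Hence $N$ meets $\Sigma\times\RR$ in a set $\{(v,t):t\geq\tau(v)\}$, where $\tau(-v)=\tau(v)$. The graph of $\tau$ is the compact set $\partial N$, so $\tau$ is continuous. Therefore a compactly supported equivariant homeomorphism of $\Sigma\times\RR$ carries this set to $\{t\geq0\}$. Extended by the identity, it carries $N$ to $\{|v_-|\leq|v_+|\}\cong S^a\times D^b$.
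\end{proof}

Suppose that $q\geq1$, or that $q=0$ and $a\leq b$. Then the mod $2$ Euler class of $pL\oplus\RR^q$ vanishes, so the Poincar\'e polynomial of $M^a_{p,q}$ is $(1+t+\dots+t^a)(1+t^b)$. Consequently
\begin{equation}\label{Fbundle}
F(M^a_{p,q})=2\sum_{j=0}^a\binom nj.
\end{equation}

\begin{proof}[Proof of the sufficiency in Theorem \ref{bundle}]
By the theory of Clifford modules, the bundle $2^{\phi(a)}L$ over $\RP^a$ is trivial. So we may assume $q\in\{0,1\}$. Since $M^a_{b+1,0}\cong M^b_{a+1,0}$, we may also assume $a\leq b$ when $q=0$.

Glue two copies of $N$ along the subcomplex $\partial N$. By Lemma \ref{tube}, the result is a decomposition of $S^a\times S^b$. It has two commuting involutions: the antipodal map $\nu$ of both copies, and the exchange $\iota$ of the copies. Both $\nu$ and $\nu\iota$ act freely, and the quotients are $M^a_{b,1}$ and $M^a_{b+1,0}$ respectively.

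Color the $i$th unit vector and its negative by $i$. The vertices of a face have distinct colors, and both involutions preserve colors. So both quotients are simplicial posets. Each has $2\sum_{j\leq a}\binom nj$ facets and is perfect by \eqref{Fbundle}. Now apply Lemma \ref{reduce}.
\end{proof}

\section{Necessity of the Radon--Hurwitz condition}

In this section $K=\FF_2$, $M=M^a_{p,q}$ with $q\geq1$, and $P$ is a perfect decomposition of $M$. We show that $P$ must be folded over $\RP^n$ in the same way as the decompositions in section 3, and that this determines the stable fiber homotopy type of $TM$.

Let $\tilde P$ be the induced decomposition of the double cover $\tilde M=S^a\times S^b$, and let $x\in H^1(M)$ be the class of this cover. It comes from $\RP^a$, and $M\to\RP^a$ has a section. So $x^a\neq0$ and $x^n=0$.

Send the two lifts of each vertex $i$ to the $i$th unit vector and its negative. This defines an equivariant simplicial map $\tilde\pi$ from $\tilde P$ to the boundary $S^n$ of the cross polytope. It induces a map $\pi:P\to\RP^n$, where $\RP^n$ carries the quotient decomposition. We represent $x$ by the cocycle that is $1$ exactly on the edges whose lifts have endpoints of opposite signs. Put $\xi_t=x(0,t)\in V$ and $\xi_T=\prod_{t\in T}\xi_t$. If $0\in S$, then the values of the $\xi_t$ with $t\in S\setminus\{0\}$ on a facet are coordinates for the image of its face of type $S$.

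\begin{lemma}\label{fold}
Every facet of $\RP^n$ has either no preimage or exactly two. The involution $\iota$ exchanging these two preimages is an automorphism of $P$. Any two distinct faces of $P$ with the same image are exchanged by $\iota$.
\end{lemma}

\begin{proof}
Let $A\subset V$ be the algebra of functions that are constant on the fibers of $\pi$. For $T\subset[n]$ with $|T|\leq a$, choose a cocycle $c$ of degree $n-|T|$ with $x^{|T|}[c]\neq0$, and put $g^T=c_{[n]\setminus T}$. By Lemma \ref{integral},
\begin{equation}\label{dual}
\int\xi_Tg^T=1,\qquad\int\xi_{T'}g^T=0\quad\mbox{if $T'\neq T$ and $|T'|\leq|T|$.}
\end{equation}
So the $\xi_T$ with $|T|\leq a$ are linearly independent. By \eqref{Fbundle}, there are $f_d(P)/2$ of them.

The indicator function of a fiber has the form $\prod_{t=1}^n(\xi_t+\gamma_t)$ with $\gamma_t\in\FF_2$. Its integral vanishes by Lemma \ref{integral}, because $x^n=0$. Hence every fiber has even size. It follows that all non-empty fibers have size two, and that the $\xi_T$ with $|T|\leq a$ form a basis of $A$.

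Let $s_i\sigma$ be the facet adjacent to $\sigma$ across its face opposite to the vertex $i$. If $\pi(s_i\sigma)=\pi(\sigma)$, then $s_i$ and $\iota$ agree on the fiber of $\sigma$. Otherwise $s_i$ maps this fiber bijectively to the fiber over the neighboring facet. In both cases $s_i\iota\sigma=\iota s_i\sigma$. Since $M$ is a manifold, the faces of type $S$ correspond to the orbits of the group generated by the $s_i$ with $i\notin S$ (see \cite[section 4]{Mu}). Thus $\iota$ is an automorphism.

Finally, let $\rho$ be a non-empty face of type $S$. After renaming the vertices we may assume $0\in S$. Let $g\in A\cap V_S$ be the indicator function of the facets containing $\rho$ or $\iota\rho$. Expand $g$ in the basis $\xi_T$, and let $g'\in V_S$ be the sum of the terms with $T\not\subset S$.

Suppose $g'\neq0$, and take a largest $T$ occurring in $g'$. Then $\int g'g^T=1$ by \eqref{dual}. But neither factor involves a vertex in $T\setminus S$, which contradicts \eqref{vanish}. So $g'=0$, and $g$ depends only on the image of the face of type $S$. This is the last assertion.
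\end{proof}

\begin{lemma}\label{embed}
For some $\epsilon\in\{0,1\}$, the map $\pi$ lifts to an embedding of $M$ into the total space $E$ of the line bundle $L^{\otimes\epsilon}$ over $\RP^n$. Moreover, $M$ bounds a compact polyhedron $W\subset E$, and $\tilde M$ is the oriented boundary of the preimage of $W$ in $S^n\times\RR$.
\end{lemma}

\begin{proof}
The automorphism $\iota$ lifts to an automorphism of $\tilde P$ over $S^n$, which we also call $\iota$. Orient $\tilde M$ and $S^n$, and give each facet of $\tilde P$ the sign $1$ or $-1$ according as $\tilde\pi$ preserves or reverses orientation on it. Two adjacent facets have different signs if and only if they have the same image.

Since $\sum_{j\leq a}\binom nj<2^n$, the map $\tilde\pi$ is not onto and has degree $0$. So $\iota$ reverses all signs. The deck transformation multiplies all signs by one number $(-1)^\epsilon$.

If a face $\rho$ of $\tilde P$ is not fixed by $\iota$, then no two adjacent facets containing $\rho$ have the same image. So all facets containing $\rho$ have a common sign. Let $t:\tilde M\to\RR$ be the function that is affine on the barycentric subdivision, equals this sign at the barycenter of each such $\rho$, and is $0$ at the barycenters of the fixed faces.

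Then $t\circ\iota=-t$, and $t$ has no zero in the interior of a face that is not fixed. By Lemma \ref{fold}, the map $(\tilde\pi,t):\tilde M\to S^n\times\RR$ is injective. It is equivariant for the involution $(z,t)\mapsto(-z,(-1)^\epsilon t)$, whose quotient is $E$.

Let $W$ be the image in $E$ of the union of the segments from $(\tilde\pi(y),t(y))$ to $(\tilde\pi(y),-t(y))$, for $y\in\tilde M$. Over a facet in the image of $\tilde\pi$, this union is bounded above by a positive facet and below by a negative one. The vertical walls over faces of codimension one cancel in pairs, because they have positive height only at faces that are not fixed.
\end{proof}

We use two theorems from homotopy theory.
\begin{itemize}
\item[(At)] Let $\eta$ be a vector bundle over a closed connected smooth manifold $M$. If the Thom space of $\eta$ receives a stable map from a sphere of degree $\pm1$ on its top cell, then $\eta\oplus TM$ is stably fiber homotopy trivial \cite[section 3]{At}.
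\item[(Ad)] The bundle $mL$ over $\RP^a$ is stably fiber homotopy trivial if and only if $2^{\phi(a)}$ divides $m$ \cite{Ad,Ad2}.
\end{itemize}

\begin{proof}[Proof of the necessity in Theorem \ref{bundle}]
There is nothing to prove if $q=0$. Otherwise, Lemma \ref{reduce} gives a perfect decomposition, and we use the embedding of Lemma \ref{embed}.

Choose an open neighborhood $O$ of $M$ in $E$ and a retraction $r:O\to M$ that is homotopic in $E$ to the inclusion. Choose a compact smooth $(n+1)$-manifold $W'\subset E$ that contains $W$ in its interior and lies in $W\cup O$. Put $M'=\partial W'$. The double covers of $M'$ and $M$ are homologous in the double cover of $O$. So $r$ induces a map of degree one between them.

Let $\eta$ be a stable inverse of $TE|_M$. Since $TM'\oplus\RR\cong TE|_{M'}$, the stable normal bundle of $M'$ is $r^*\eta$. Composing the Pontryagin--Thom collapse of $M'$ with the map of Thom spaces induced by $r$, we get a map as in (At). Hence $TE|_M$ and $TM$ are stably fiber homotopy equivalent.

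Restrict both bundles to a section $\RP^a\subset M$. There they are stably $(n+1+\epsilon)L$ and $(a+1+p)L$ respectively. By (Ad), $2^{\phi(a)}$ divides $b+\epsilon-p=q-1+\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The remaining products are covered by the next theorem. In this section $K$ is the algebraic closure of $\FF_2$.

\begin{theorem}\label{rigid}
Suppose that $H^*(M;K)\cong\bigotimes_{i=1}^kK[X_i]/(X_i^{a_i+1})$ as a graded algebra, where $k\geq2$, all $a_i\geq1$, and
\begin{equation}\label{hyp}
\sum_{j\neq i}a_j\geq2\quad\mbox{for every $i$.}
\end{equation}
Then $M$ has no perfect decomposition.
\end{theorem}

We show that the deformation of $B$ given by Proposition \ref{degenerate} cannot exist. The argument is a weighted form of the method of trivial negative tangents, due to Iarrobino and Emsalem \cite{IE} and Jelisiejew \cite{Je}.

\subsection{Generators and relations}

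Let $n_i=\deg X_i$ and $\ba=(a_1,\dots,a_k)$, and let $e_1,\dots,e_k$ be the unit vectors of $\ZZ^k$. For $m\in\ZZ^k$ put $|m|=\sum m_i$ and $w(m)=\sum m_in_i$. Thus $w(\ba)=n=\dim U$. The algebra $B$ is $\ZZ^k$-graded, with $B_m=\Lambda^{w(m)}U$ for $0\leq m\leq\ba$ and $B_m=0$ otherwise. The product $B_m\times B_{m'}\to B_{m+m'}$ is the wedge product whenever $m+m'\leq\ba$.

Put $A_i=B_{e_i}$ and $R=\mathrm{Sym}(A_1\oplus\dots\oplus A_k)$, and write $B=R/I$. An element $x\in A_i$ is \textit{decomposable} if it is a non-zero wedge product of vectors, and then $[x]\subset U$ denotes their span. Two decomposable elements $x,y$ \textit{meet} if $[x]\cap[y]\neq0$. The ideal $I$ is generated by
\begin{itemize}
\item[(R1)] the products $xy$, where $x\in A_i$ and $y\in A_j$ meet (possibly $i=j$);
\item[(R2)] the products of $a_i+1$ decomposable elements of $A_i$.
\end{itemize}
Indeed, (R2) kills $R_m$ unless $m\leq\ba$. Modulo (R1), the natural multilinear map $U^{w(m)}\to R_m$ is alternating, and its image spans.

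We will use the following fact, which holds because the wedge pairing is non-degenerate.
\begin{itemize}
\item[(D)] Let $\xi\in\Lambda^rU$, $s\geq1$ and $r+s\leq n$. If $\xi\wedge\Lambda^sU=0$, then $\xi=0$. If $\xi\wedge y=0$ for all decomposable $y\in\Lambda^sU$ that meet $x$, then $\xi\wedge[x]=0$.
\end{itemize}
Recall also that $\xi\wedge Z=0$ for a subspace $Z\subset U$ means that $\xi$ is divisible by the wedge product of a basis of $Z$. In particular, $\xi=0$ if $\dim Z>r$.

\subsection{First order deformations}

Call $\delta\in\ZZ^k$ \textit{negative} if $|\delta|<0$ and $w(\delta)<0$.

\begin{lemma}\label{tangent}
Assume \eqref{hyp}. If $\delta$ is negative, then every $R$-linear map $\psi:I\to B$ of degree $\delta$ is the restriction of a derivation $R\to B$ of degree $\delta$.
\end{lemma}

\begin{proof}
Call a relation (R1) \textit{mixed} if $i\neq j$. In Steps 1 and 2 we show that $\psi$ vanishes on the mixed relations after a derivation has been subtracted.
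\smallskip

\textit{Step 1.} Suppose that $\delta$ is none of $-e_1,\dots,-e_k$. Let $xy$ be mixed, with $x\in A_i$ and $y\in A_j$, and put $m=e_i+e_j+\delta$. We may assume $m\geq0$. As $|m|\leq1$ and $m\neq e_i,e_j$, we have $m_i=m_j=0$.

If $z$ is a product of $a_j$ elements of $A_j$, then $yz\in I$, and $\psi(yz)=0$ because $\delta_i=-1$. So $\psi(xy)z=\psi(yz)x=0$. Since $m+a_je_j\leq\ba$, (D) gives $\psi(xy)=0$.
\smallskip

\textit{Step 2.} Suppose $\delta=-e_i$, and write $a=a_i$. Then $\psi$ vanishes on the relations that do not involve $A_i$. Fix $j\neq i$. By \eqref{hyp} there is $l\neq i$ with $e_j+e_l\leq\ba$.

Let $x\in A_i$ and $y\in A_j$ meet. For every $z\in A_l$ meeting $y$ we have $\psi(xy)z=\psi(yz)x=0$. By (D), $\psi(xy)\in A_j$ is a multiple of $y$. For fixed $x$, the elements $y\in A_j$ that meet $x$ form an irreducible variety of eigenvectors of the linear map $y\mapsto\psi(xy)$ on their span. So they lie in a single eigenspace:
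$$\psi(xy)=\lambda_j(x)\,y\qquad\mbox{for some }\lambda_j(x)\in K.$$

Now let $r=x_0\cdots x_a$ with $x_s\in A_i$ decomposable. Let $\pi_s\in B_{ae_i}$ be the product of the $x_t$ with $t\neq s$. If $y\in A_j$ meets $x_s$, then $\psi(r)y=\lambda_j(x_s)\pi_sy$. By (D),
\begin{equation}\label{lambda}
\big(\psi(r)-\lambda_j(x_s)\pi_s\big)\wedge[x_s]=0.
\end{equation}
Since $an_i<n$, for any $x_0$ we can choose $x_1,\dots,x_a$ such that $\pi_0\neq0$ and $[x_0]\not\subset[\pi_0]$. So \eqref{lambda} shows that $\lambda=\lambda_j$ does not depend on $j$.

By \eqref{lambda}, the element $\psi(r)-\sum_s\lambda(x_s)\pi_s$ is annihilated by $[x_0]+\dots+[x_a]$. Fix $x_1,\dots,x_a$ with $\pi_0\neq0$. Whenever $[x_0]\not\subset[\pi_0]$, this subspace has dimension greater than $an_i$, so
$$\lambda(x_0)\pi_0=\psi(x_0\cdots x_a)-\sum_{s\geq1}\lambda(x_s)\pi_s.$$
The right-hand side is linear in $x_0$. Hence $\lambda$ agrees with a linear form on $A_i$ on a dense open set of decomposable elements.

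Subtract from $\psi$ the derivation that is this linear form on $A_i$ and is zero on the other generators. Then $\psi(xy)=0$ on a dense subset of the irreducible variety of meeting pairs $(x,y)$ in $A_i\times A_j$, and hence on all of it.
\smallskip

\textit{Step 3.} Now let $\delta$ be any negative degree, and assume that $\psi$ vanishes on the mixed relations. We show that $\psi=0$. Fix $i$ and write $a=a_i$. Let $r=x_0\cdots x_a$ be a relation (R2) in $A_i$, and put $m=(a+1)e_i+\delta$. We may assume $0\leq m\leq\ba$.

We claim that there is an index $j$ with $m_j<a_j$ such that $\psi$ vanishes on all relations (R1) between $A_i$ and $A_j$. This is clear if $m_j<a_j$ for some $j\neq i$. Otherwise \eqref{hyp} and $|m|\leq a$ give $m_i\leq a-2$, that is, $\delta_i\leq-3$. Then $j=i$ has the required property, by degree.

It follows that $\psi(r)y=0$ for all $y\in A_j$ meeting some $x_s$. By (D), $\psi(r)$ is annihilated by $[x_0]+\dots+[x_a]$. For generic $x_0,\dots,x_a$, this subspace has dimension $\min\{n,(a+1)n_i\}$. This exceeds $w(m)$, because $m_j<a_j$ and $w(\delta)<0$. So $\psi(r)=0$ generically, and therefore always.

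Finally, let $xx'$ be a relation (R1) with $x,x'\in A_i$. If $z$ is a product of $a-1$ elements of $A_i$, then $\psi(xx')z=\psi(xx'z)=0$ by the case of (R2). The degree $m'$ of $\psi(xx')$ satisfies $|m'|\leq1$. So either $B_{m'}=0$ or $m'+(a-1)e_i\leq\ba$, and $\psi(xx')=0$ by (D).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that $M$ has a perfect decomposition. Transport the multiplication of $V$ to $B$ by $\Phi$. This gives a commutative associative product $*$ on $B$ with unit $1$ and without non-zero nilpotent elements. Write $*=\sum_\delta\mu_\delta$, where $\mu_\delta$ maps $B_m\times B_{m'}$ to $B_{m+m'+\delta}$. By Proposition \ref{degenerate}, $\mu_0$ is the product of $B$, and $w(\delta)<0$ for every other non-zero $\mu_\delta$.

Suppose that $\mu_\delta\neq0$ for some negative $\delta$, and choose such a $\delta$ with $w(\delta)$ as large as possible. Then $\delta$ is not a sum $\delta'+\delta''$ of non-zero degrees with $\mu_{\delta'}\neq0$ and $\mu_{\delta''}\neq0$, since one of the summands would be negative and have larger weight $w$. So the component of degree $\delta$ of the associative law says that $\mu_0+\epsilon\mu_\delta$ is an associative product on $B[\epsilon]=B\oplus\epsilon B$, where $\epsilon^2=0$.

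The algebra map $R\to B[\epsilon]$ that is the identity on each $A_i$ sends $r\in I$ to $\epsilon\psi(r)$, where $\psi:I\to B$ is $R$-linear of degree $\delta$. By Lemma \ref{tangent}, $\psi$ extends to a derivation $\theta$. Subtracting $\epsilon\theta$, we obtain an algebra map that kills $I$. It induces an algebra map $B\to B[\epsilon]$ of the form $1+\epsilon g$, where $g$ has degree $\delta$. This means that
$$\mu_\delta(\omega,\omega')=g(\omega\omega')-g(\omega)\omega'-\omega g(\omega').$$
Since $g$ is nilpotent, we may replace $*$ by the isomorphic product
$$(\omega,\omega')\mapsto(1+g)^{-1}\big((1+g)\omega*(1+g)\omega'\big).$$
This removes $\mu_\delta$, and it changes no other component of weight at least $w(\delta)$.

Only finitely many degrees can occur. So after finitely many steps we have $\mu_\delta=0$ whenever $|\delta|<0$. But then every element of $A_1$ is nilpotent for $*$, a contradiction.
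\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Case (a) is Theorem \ref{Murai}. For $\RP^a\times S^b$, apply Theorem \ref{bundle} with $q=b+1$. In all other cases, either $k\geq3$ or $M$ is a product of two projective spaces. A sphere contributes a tensor factor with $a_i=1$ to the cohomology ring, and $\RP^a$ contributes one with $a_i=a$. So \eqref{hyp} holds, and $\hh(M)\neq\hh(S^n)$ by Theorem \ref{rigid} and Lemma \ref{reduce}.
\end{proof}

\begin{remark}
Theorem \ref{rigid} also allows complex, quaternionic and octonionic projective spaces as factors. For instance, no product of three or more compact rank one symmetric spaces has a perfect decomposition.
\end{remark}

\section{Minimal elements for products of three spheres}

Let $M=S^1\times S^b\times S^c$, so that $d=b+c+2$. Since the homology of $M$ is torsion free, we may work over $K=\QQ$. We first construct a decomposition with few facets, using the alcoves of the affine symmetric group.

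\begin{lemma}\label{alcove}
For $b,c\geq1$, the manifold $M$ has a decomposition with $4\binom d{b+1}$ facets.
\end{lemma}

\begin{proof}
Consider the pairs of weakly increasing real sequences $(s_i)_{i\in\ZZ}$ and $(t_j)_{j\in\ZZ}$ with $s_{i+b+1}=s_i+1$ and $t_{j+c+1}=t_j+1$, modulo common translations. The differences $s_{i+1}-s_i$ and $t_{j+1}-t_j$, together with the mean of $s_0,\dots,s_b$ minus the mean of $t_0,\dots,t_c$, identify this space with $\Delta^b\times\Delta^c\times\RR$.

The hyperplanes $s_i=t_j$ triangulate it, with one facet for each periodic way of merging the two sequences. The barycentric coordinates on a facet are the $d$ gaps in one period of the merged sequence. If the last terms before a gap are $s_i$ and $t_j$, give the corresponding vertex the color $i+j$ mod $d$. The vertices of each facet then have distinct colors.

The map $\gamma$ that replaces $s_i$ by $s_{i+1}$ and $t_j$ by $t_{j-1}$ preserves the triangulation and the colors. It permutes the vertices of $\Delta^b$ and of $\Delta^c$ cyclically and translates $\RR$. Each $\gamma$-orbit contains exactly one facet that has a gap with $(i,j)=(0,0)$. So there are $\binom d{b+1}$ orbits of facets.

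Regard $S^b$ and $S^c$ as the doubles of $\Delta^b$ and $\Delta^c$. Four copies of our triangulation give a colored decomposition of $S^b\times S^c\times\RR$. Extend $\gamma$ to it, exchanging the two hemispheres of a factor if necessary, so that it acts on each sphere by an orientation preserving isometry. These isometries are isotopic to the identity, so the quotient by $\gamma$ is homeomorphic to $M$. It is a simplicial poset because $\gamma$ preserves colors.
\end{proof}

By \eqref{facets}, this number is less than twice the lower bound $F(M)=2d+2\binom d{b+1}$. In contrast, a decomposition with few vertices and edges needs many more facets.

\begin{lemma}\label{many}
Let $b,c\geq2$. If $P$ is a decomposition of $M$ with $h''_1=h''_2=0$, then $f_d(P)\geq d\big(2+2\binom{b+c}b\big)$.
\end{lemma}

\begin{proof}
Since $\beta_1=1$, the complex $P$ has $d$ vertices and $2\binom d2$ edges. Let $\alpha$ be the cocycle generating $H^1(M;\QQ)$ that is used in the definition of $\Phi$. The space $V_{\{i,j\}}$ contains $1$ and $\alpha(i,j)=\alpha(0,j)-\alpha(0,i)$, and these are independent because $\Phi$ is injective. Counting edges, we see that they span $V_{\{i,j\}}$.

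So every square $\alpha(i,j)^2$ lies in $A=\Phi(B_0\oplus B_1)$, and by polarization so does every product $\alpha(0,i)\alpha(0,j)$. Thus $A$ is a subalgebra of $V$ of dimension $d$. It consists of the functions that are constant on the blocks of a partition of the facets into $d$ blocks.

The indicator function $g$ of a block is a constant plus $\Phi([\alpha]\otimes u)$, where $0\neq u\in U$. The size of the block is at least the rank of the bilinear form $\int g\,\Phi(\omega)\Phi(\omega')$ on $B$. By \eqref{Phi}, this form vanishes on $B_i\times B_j$ for $i+j<n-1$, and it equals $\langle([\alpha]\otimes u)\omega\omega'\rangle$ for $i+j=n-1$. So its rank is at least the rank of multiplication by $[\alpha]\otimes u$ on $B$. That rank is
$$\sum_i\beta_i(S^b\times S^c)\binom{n-1}i=2+2\binom{b+c}b.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonunique}]
Suppose that $h''(P)$ is coordinatewise least in $\hh(M)$. By a theorem of Pezzana, every closed connected PL $n$-manifold has a decomposition with $d$ vertices (see \cite{FGG}). So $h''_1(P)=0$.

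By Theorem \ref{Murai}, $S^b\times S^c$ has a perfect decomposition. Since $b,c\geq2$, it has $n$ vertices and $\binom n2$ edges. The staircase triangulation of its product with the boundary of a triangle is a decomposition of $M$ with $f_1=3n$ and $f_2=3\big(2\binom n2+n\big)=3n^2$. For this decomposition $h''_2=f_2-nf_1=0$. So $h''_2(P)=0$.

Now Lemmas \ref{alcove} and \ref{many}, together with \eqref{facets}, give
$$d\Big(2+2\binom{b+c}b\Big)\leq f_d(P)\leq4\binom d{b+1}=\frac{4d(b+c+1)}{(b+1)(c+1)}\binom{b+c}b.$$
For $b=c=2$ this reads $84\leq80$. In all other cases $(b-1)(c-1)\geq2$, that is, $(b+1)(c+1)\geq2(b+c+1)$, and the right-hand side is at most $2d\binom{b+c}b$. Either way we have a contradiction.
\end{proof}

Murai orders $\hh(M)$ by declaring that $h$ lies above $h'$ when $h-h'+(1,0,\dots,0,1)\in\hh(S^n)$. This implies $h\geq h'$ coordinatewise, so there are at least two minimal elements for his order as well. We close with a question that our methods leave open.

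\begin{problem}
Find the minimal elements of $\hh(M)$ for the products excluded by Theorem \ref{main}. Can their number be arbitrarily large?
\end{problem}

\begin{thebibliography}{GKL}

\bibitem[Ad1]{Ad} J. F. Adams, Vector fields on spheres, \textit{Ann. of Math.} \textbf{75} (1962), 603--632.

\bibitem[Ad2]{Ad2} J. F. Adams, On the groups $J(X)$. II, \textit{Topology} \textbf{3} (1965), 137--171.

\bibitem[AB]{AB} A. Agarwal and B. Basak, Regular genus of $S^2\times S^1\times S^1$, the $4$-torus, and small covers over $\Delta^2\times\Delta^2$, arXiv:2506.01315.

\bibitem[At]{At} M. F. Atiyah, Thom complexes, \textit{Proc. London Math. Soc.} \textbf{11} (1961), 291--310.

\bibitem[AK]{AK} S. Avvakumov and R. Karasev, Tensor rank of the determinant and periodic triangulations of $\RR^n$, arXiv:2509.22333.

\bibitem[BC]{BC} B. Basak and M. R. Casali, Lower bounds for regular genus and gem-complexity of PL $4$-manifolds, arXiv:1504.00771.

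\bibitem[Bj]{Bj} A. Bj\"orner, Posets, regular CW complexes and Bruhat order, \textit{European J. Combin.} \textbf{5} (1984), 7--16.

\bibitem[FGG]{FGG} M. Ferri, C. Gagliardi and L. Grasselli, A graph-theoretical representation of PL-manifolds: a survey on crystallizations, \textit{Aequationes Math.} \textbf{31} (1986), 121--141.

\bibitem[GKL]{GKL} P. Galashin, S. N. Karp and T. Lam, The totally nonnegative Grassmannian is a ball, \textit{Adv. Math.} \textbf{397} (2022), 108123.

\bibitem[GK]{GK} F. R. Gantmacher and M. G. Krein, \textit{Oscillation matrices and kernels and small vibrations of mechanical systems}, revised edition, AMS Chelsea, 2002.

\bibitem[IE]{IE} A. Iarrobino and J. Emsalem, Some zero-dimensional generic singularities; finite algebras having small tangent space, \textit{Compositio Math.} \textbf{36} (1978), 145--188.

\bibitem[Je]{Je} J. Jelisiejew, Elementary components of Hilbert schemes of points, \textit{J. London Math. Soc.} \textbf{100} (2019), 249--272.

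\bibitem[KN]{KN} S. Klee and I. Novik, Centrally symmetric manifolds with few vertices, \textit{Adv. Math.} \textbf{229} (2012), 487--500.

\bibitem[Mac]{Mac} J. Machacek, Boundary measurement and sign variation in real projective space, arXiv:1909.04640.

\bibitem[Ma]{Ma} M. Masuda, $h$-vectors of Gorenstein* simplicial posets, \textit{Adv. Math.} \textbf{194} (2005), 332--344.

\bibitem[Mu]{Mu} S. Murai, Face vectors of simplicial cell decompositions of manifolds, \textit{Israel J. Math.} \textbf{195} (2013), 187--213. Numbering refers to arXiv:1010.0319.

\bibitem[No]{No} I. Novik, Upper bound theorems for homology manifolds, \textit{Israel J. Math.} \textbf{108} (1998), 45--82.

\bibitem[NS]{NS} I. Novik and E. Swartz, Socles of Buchsbaum modules, complexes and posets, \textit{Adv. Math.} \textbf{222} (2009), 2059--2084.

\bibitem[St]{St} R. P. Stanley, $f$-vectors and $h$-vectors of simplicial posets, \textit{J. Pure Appl. Algebra} \textbf{71} (1991), 319--331.

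\end{thebibliography}

\end{document}
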